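\documentclass[a4paper,reqno]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\bbC{\mathbb{C}}
\def\bbE{\mathbb{E}}
\def\bbP{\mathbb{P}}
\def\bbR{\mathbb{R}}
\def\bbZ{\mathbb{Z}}
\def\MC{\mathcal{C}}
\def\s{\sigma}
\def\ve{\varepsilon}
\def\gl{\mathfrak{gl}}
\def\id{\mathrm{id}}
\def\rev{\mathrm{rev}}
\def\Fl{\mathrm{Fl}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[]{The growth of the degree of the commuting variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the degree $d_n$ of the variety of pairs of commuting $n\times n$ matrices for large $n$, and prove that $d_n = 2^{n^2}(e^3/4\pi n)^{n/2}e^{o(n)}$. The Yang--Baxter equation identifies $2^{-n^2}d_n$ with a return probability for a network of random adjacent transpositions. We then show that if a long row of $L$ cards is shuffled by $T$ rounds of such transpositions, the $L$-th root of the probability that all cards are back in place is asymptotic to $e/\sqrt{2\pi T}$.
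\end{abstract}

\maketitle

\section{Introduction}

The commuting variety is a classical meeting point of algebraic geometry, representation theory and integrable systems. It is defined by:
\begin{equation}
\label{eqn:commuting}
\MC_n = \Big\{ (X,Y) \in \gl_n(\bbC) \times \gl_n(\bbC) \ : \ XY = YX \Big\}
\end{equation}
and it is an irreducible cone of dimension $n^2+n$ (\cite{MT, Ge}). Its degree $d_n$ takes the values:
$$
1, \quad 3, \quad 31, \quad 1145, \quad 154881, \quad 77899563, \quad \dots
$$
Knutson \cite{K} showed that $\MC_n$ is a component of a complete intersection of $n^2-n$ quadrics, so that:
\begin{equation}
\label{eqn:bezout}
d_n \leq 2^{n^2-n}
\end{equation}
De Gier and Nienhuis \cite{dGN} discovered the numbers $d_n$ in the ground state of the Brauer loop model, and this was explained in the work of Di Francesco, Knutson and Zinn-Justin \cite{DFZ, KZ1, KZ2}. More recently, $d_n$ was expressed as a sum over coloured lattice paths by Garbali and Zinn-Justin \cite{GZ} (see also \cite{KZ3}).

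These results compute $d_n$ for any given $n$, but they do so through symmetrizations over $n!$ permutations, or through sums over configurations subject to a global connectivity constraint. As far as we know, no asymptotic formula for $d_n$ has been extracted from them. Our main result is such a formula.

\medskip

\begin{thm}
\label{thm:main}
(cf. Section \ref{sec:degree}) As $n \rightarrow \infty$, we have:
\begin{equation}
\label{eqn:main}
d_n = 2^{n^2} \left( \frac {e^3}{4\pi n} \right)^{n/2} e^{o(n)}
\end{equation}
\end{thm}

\medskip

Thus \eqref{eqn:bezout} has the right leading order, but the commuting variety accounts only for a fraction $(e^3/\pi n)^{n/2}e^{o(n)}$ of the degree of the complete intersection. We do not determine the size of the error term $o(n)$.

The constant in \eqref{eqn:main} comes from a statement about card shuffling. Place $L$ cards in a row. In odd rounds, swap each of the pairs of positions $(1,2), (3,4), \dots$ independently with probability $1/2$, and in even rounds do the same for $(2,3),(4,5),\dots$. Let $\rho(L,T)$ be the probability that after $T$ rounds every card is in its original position.

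\medskip

\begin{thm}
\label{thm:return}
(cf. Section \ref{sec:return}) If $T \rightarrow \infty$ and $L/(\sqrt{T}\log T) \rightarrow \infty$, then:
\begin{equation}
\label{eqn:return}
\rho(L,T)^{1/L} = (1+o(1)) \, \frac {e}{\sqrt{2\pi T}}
\end{equation}
\end{thm}

\medskip

A single card returns with probability about $1/\sqrt{2\pi T}$, so the Theorem says that the interaction among the cards contributes exactly a factor of $e$ per card. It is a counterpart, for the regular representation of the symmetric group, of the spin wave asymptotics for the Heisenberg chain \cite{NS}. Large deviations for a related shuffle were studied in \cite{KV} on a different scale, where the cards travel distances comparable to $L$.

The proof has an algebraic part and an analytic part. The first writes $2^{-n^2}d_n$ as the probability of an event in a random tiling of the square. It is a variant of the method of \cite{GZ}, where symmetrized rational functions are realized as traces of products of $R$-matrices, and we include it in order to have the precise statement that we need. In the second part, monotonicity for the Bruhat order (\cite{W, PW, La}) reduces Theorem \ref{thm:main} to Theorem \ref{thm:return}. The lower bound in \eqref{eqn:return} is a coherent state estimate in the spirit of \cite{Lieb}, improved by Bregman's inequality for permanents. The upper bound combines an exponential martingale, as in the hydrodynamic theory of \cite{KOV}, with a multiscale version of the comparison method of \cite{DSC}.

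The paper is organized as follows:

\begin{itemize}

\item In Section \ref{sec:tilings}, we express $d_n$ as a number of tilings

\item In Section \ref{sec:networks}, we introduce networks of random transpositions and recall their monotonicity properties

\item In Section \ref{sec:return}, we prove Theorem \ref{thm:return}

\item In Section \ref{sec:degree}, we prove Theorem \ref{thm:main}

\end{itemize}

\section{The commuting variety and random tilings}
\label{sec:tilings}

In this Section we compute $d_n$ and a certain probability $p_n$ in terms of the same rational function. We write $[n] = \{1,\dots,n\}$, and $s_k$ for the transposition $(k,k+1)$.

\subsection{The symmetrization formula}

Let $\Sym$ denote the sum over all $n!$ permutations of $x_1,\dots,x_n$, and set:
\begin{equation}
\label{eqn:def F}
F_n(x_1,\dots,x_n) = \frac 1{n!} \Sym \left[ \prod_{1\leq i<j \leq n} \zeta(x_i-x_j) \right], \qquad \zeta(x) = \frac {(1+x)^2(2-x)}{x}
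\end{equation}
The poles cancel in the sum, so $F_n$ is a polynomial. Formulas of the following kind are known from \cite{KZ2, GZ}.

\begin{prop}
\label{prop:sym}
We have $d_n = F_n(0,\dots,0)$.
\end{prop}

\begin{proof}
On the flag variety $\Fl$ of $\bbC^n$, let $\mathfrak{n} \subset \mathfrak{b} \subset \gl_n$ be the tautological bundles of nilradicals and Borel subalgebras. Thus $\gl_n/\mathfrak{b}$ is the tangent bundle $\mathcal{T}$, and $\mathfrak{n} = \mathcal{T}^\vee$. Let $\mathbf{P}$ be the projectivization of $\gl_n \times \gl_n$. The condition $X,Y \in \mathfrak{b}$ defines a projective subbundle $Q \subset \Fl \times \mathbf{P}$, whose class is $c_{\mathrm{top}}(\mathcal{T}(1))^2$. On $Q$, the commutator $[X,Y]$ is a section of $\mathfrak{n}(2)$. Its localized top Chern class (\cite[Section 14.1]{F}) has dimension $n^2+n-1$. The push-forward of this class to $\mathbf{P}$ is supported on the projectivization of $\MC_n$, which is irreducible of the same dimension, so it is a multiple of the fundamental class of the latter.

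We find the multiple over the open set where $X$ has distinct eigenvalues. There the section is transverse to zero, because $[X,\cdot]$ is invertible on $\mathfrak{n}$, and each commuting pair preserves exactly $n!$ flags. Hence the multiple is $n!$. If $\alpha$ runs over the Chern roots of $\mathcal{T}$, we obtain:
$$
n! \, d_n = \int_{\Fl} \prod_{\alpha} (1+\alpha)^2(2-\alpha)
$$
By torus localization, the right-hand side equals $n! \, F_n(0,\dots,0)$.
\end{proof}

\subsection{The tilings}
\label{sub:tilings}

Consider an $n \times n$ grid, whose rows $i$ are numbered from the top and whose columns $j$ are numbered from the left. Fill each square with one of two tiles: a \emph{crossing}, which joins left to right and bottom to top, or a \emph{bump}, which joins left to top and bottom to right. This produces $2n$ pipes which travel up and to the right.

\begin{defn}
Let $p_n$ be the probability, for a uniformly random tiling, that for all $i \in [n]$ the pipe which enters at the left of row $i$ exits at the top of column $i$.
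\end{defn}

Give the left end of row $i$ the number $i$, and the bottom of column $j$ the number $n+j$. Give the top of column $j$ the number $j$, and the right end of row $i$ the number $n+i$. The square $(i,j)$ then acts on the positions $k = i+j-1$ and $k+1$, by $s_k$ if it is a crossing and trivially if it is a bump. We say that it acts at time $\tau = j-i$. The product of these elements of $S_{2n}$, from left to right in order of time, sends each exit to the entrance of the corresponding pipe.

\subsection{The $R$-matrix}

The elements:
$$
R_k(u) = \frac {1+us_k}{1+u}
$$
of the group algebra satisfy $R_k(u)R_k(-u) = 1$ and the Yang--Baxter equation:
$$
R_k(u)R_{k+1}(u+v)R_k(v) = R_{k+1}(v)R_k(u+v)R_{k+1}(u)
$$
Let $z$ be a list of indeterminates and $z'$ a rearrangement of it. Transform $z$ into $z'$ by adjacent exchanges, and record the factor $R_k(a-b)$ whenever the entries $a,b$ in positions $k,k+1$ are exchanged. By the two relations above, the product $R(z \to z')$ of these factors does not depend on the exchanges chosen. In particular:
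\begin{equation}
\label{eqn:cocycle}
R(z \to z') R(z' \to z'') = R(z \to z'')
\end{equation}

\begin{prop}
\label{prop:tilings}
We have $d_n = 2^{n^2} p_n$.
\end{prop}

\begin{proof}
For lists $x,y$ of length $n$, write $x+1 = (x_1+1,\dots,x_n+1)$. The element $R((x+1,y) \to (y,x+1))$ is the product of the factors $R_{i+j-1}(1+x_i-y_j)$ over all squares of the grid. Let $W(x;y)$ be its image under the linear map which sends $g \in S_{2n}$ to its restriction to $[n]$ if $g$ preserves $[n]$, and to $0$ otherwise. We write $[w]h$ for the coefficient of $w$ in an element $h$ of the group algebra. Since $R_k(1) = (1+s_k)/2$, we have $p_n = [\id]W(0;0)$. The coefficients of every $R_k(u)$ add up to $1$, so \eqref{eqn:cocycle} gives:
\begin{equation}
\label{eqn:exchange}
W(x';y') = R(x' \to x) \, W(x;y) \, R(y \to y')
\end{equation}
for all rearrangements $x'$ of $x$ and $y'$ of $y$.

Let $w_0$ be the longest element of $S_n$. Going through the rows from the top, one sees that a tiling contributes to $[w_0]W$ if and only if it has crossings for $i+j \leq n$ and bumps for $i+j = n+1$. Therefore:
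\begin{equation}
\label{eqn:w0}
[w_0]W(x;y) = \prod_{i+j\leq n} \frac {1+x_i-y_j}{2+x_i-y_j} \prod_{i+j = n+1} \frac 1{2+x_i-y_j}
\end{equation}

Left multiplication by $W(x;x)$ on the group algebra of $S_n$ has trace $n! \, [\id]W(x;x)$. We compute this trace in another basis. For each rearrangement $z$ of $x$, let $z^{\rev}$ be the reversed list, and set:
$$
f_z = R(x \to z), \qquad g_z(h) = [w_0] \Big( R(z^{\rev} \to x) h \Big)
$$
Then $g_z(f_{z'}) = [w_0]R(z^{\rev} \to z')$. This vanishes for $z' \neq z$, because fewer than $\binom n2$ exchanges suffice to transform $z^{\rev}$ into $z'$, while for $z' = z$ it equals:
$$
c(z) = \prod_{i<j} \frac {z_j-z_i}{1+z_j-z_i}
$$
So the $f_z$ form a basis with dual basis $g_z/c(z)$. Using \eqref{eqn:exchange} and then \eqref{eqn:w0}, we find:
$$
n! \, [\id]W(x;x) = \sum_z \frac {[w_0]W(z^{\rev};z)}{c(z)} = \frac {\sum_z \prod_{i<j} \zeta(z_j-z_i)}{\prod_{i,j=1}^n (2+x_i-x_j)} = \frac {n! \, F_n(x)}{\prod_{i,j=1}^n (2+x_i-x_j)}
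$$
It remains to set $x = 0$ and apply Proposition \ref{prop:sym}.
\end{proof}

\section{Networks and the Bruhat order}
\label{sec:networks}

In this Section we set up the probabilistic language for the rest of the paper.

\subsection{Networks}

An \emph{arrangement} is a permutation $\s \in S_L$, where $\s(x)$ is the label of the card in position $x$. The \emph{bond} $k$ is the pair of positions $\{k,k+1\}$. A \emph{gate} at this bond tosses an independent fair coin in order to decide whether to swap the two cards. A \emph{network} is a finite sequence of gates, and it is always started from the arrangement $\id$. We will use two examples:

\begin{itemize}

\item The \emph{diamond} is the network on $2n$ positions given by the tiling of Subsection \ref{sub:tilings}. If $k \leq n$, the bond $k$ has a gate at every time $\tau \equiv k+1 \bmod 2$ with $|\tau| \leq k-1$. If $k>n$, it has gates at some of these times. If $N_k$ denotes the event that the final arrangement preserves $[k]$, then:
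\begin{equation}
\label{eqn:pn}
p_n = \bbP(N_1 \cap \dots \cap N_n)
\end{equation}

\item The \emph{brickwork} on $L$ positions consists of $T$ layers, where the layer $t$ has a gate at every bond $k \equiv t \bmod 2$. Its final arrangement is $\id$ with probability $\rho(L,T)$.

\end{itemize}

\subsection{Monotonicity}

The Bruhat order is defined by declaring $\s \leq \s'$ if $h_\s \leq h_{\s'}$, where:
$$
h_\s(x,a) = \# \{ y \leq x \ : \ \s(y) > a \}
$$
Its smallest element is $\id$. A set of arrangements is called \emph{decreasing} if its indicator function is decreasing for this order. For instance, $N_k$ is given by $h_\s(k,k) = 0$, so it is decreasing. For any integer $w \geq 0$, the set of $\s$ such that $|\s(x)-x| \leq w$ for all $x$ is also decreasing, because it is given by the equations $h_\s(x,a) = h_{\id}(x,a)$ for $|x-a| \geq w$.

The following facts are standard. The coupling in the proof is that of \cite{W}, and part (2) is the censoring inequality of \cite{PW}, which was applied to adjacent transpositions in \cite{La}.

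\begin{lem}
\label{lem:monotone}
In any network:

\begin{enumerate}

\item the most likely final arrangement is $\id$

\item deleting gates does not lower the probability that the final arrangement lies in a given decreasing set

\item if each of $E$ and $E'$ requires the arrangement to lie in given decreasing sets at given times, then $\bbP(E \cap E') \geq \bbP(E)\bbP(E')$

\end{enumerate}
\end{lem}

\begin{proof}
Let $\s^-$ and $\s^+$ be obtained from $\s$ by putting the two cards at the bond $k$ in increasing and in decreasing order, respectively. This only changes $h(k,a)$, which becomes:
$$
\max \Big( h(k-1,a), \, h(k+1,a)-1 \Big) \qquad \text{and} \qquad \min \Big( h(k-1,a)+1, \, h(k+1,a) \Big)
$$
respectively. Hence both maps $\s \mapsto \s^\pm$ preserve the order, and $\s^- \leq \s^+$. A gate may be realized by choosing one of these two maps at random. The arrangement at any time is then an increasing function of independent bits, and (3) is Harris' inequality \cite{H}.

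A gate acts on functions by the symmetric operator $(gF)(\s) = (F(\s^-)+F(\s^+))/2$, which preserves decreasing functions. The law of the arrangement is initially a decreasing function, so it remains one, and this proves (1).

For (2), let $\mu$ be the law just before the gate $g$ which is to be deleted. Let $F$ be the conditional probability of the event, given the arrangement just after that gate. Both functions are decreasing. Deleting the gate changes the probability by:
$$
\langle \mu, F \rangle - \langle g\mu, F\rangle = \frac 12 \sum_{\{\s^-,\s^+\}} \Big(\mu(\s^-)-\mu(\s^+)\Big)\Big(F(\s^-)-F(\s^+)\Big) \geq 0 \qedhere
$$
\end{proof}

By part (2), $\rho(L,T)$ is weakly decreasing in $L$ and in $T$. If the brickwork starts with the even bonds instead of the odd ones, its return probability lies between $\rho(L,T+1)$ and $\rho(L,T-1)$. Hence the choice of parity has no effect on Theorem \ref{thm:return}, and we will use the word brickwork for both choices.

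\subsection{The trajectory of a card}
\label{sub:trajectory}

In a brickwork, let $X_a(t)$ be the position of the card $a$ after $t$ layers. Let $Y_a(t) = X_a(t) \pm \frac 12$ be the midpoint of the bond of the layer $t+1$ which contains this position. At the two ends of the row we allow the missing bonds $0$ and $L$ in this definition. Then $Y_a$ is a simple random walk with steps $\pm 1$, reflected at $\frac 12$ and $L+\frac 12$. Two cards which enter the same gate make opposite steps, while cards which enter different gates make independent steps. Reflection does not increase displacements, so for any positive integer $w$:
\begin{equation}
\label{eqn:displacement}
\bbP \Big( |X_a(t)-a| > w \text{ for some } a \in [L] \text{ and } t \leq T \Big) \leq 2L e^{-w^2/2T}
\end{equation}

\section{The return probability}
\label{sec:return}

We will now prove Theorem \ref{thm:return}. The lower bound is the subject of Subsection \ref{sub:lower}. For the upper bound, we cut the row into blocks whose length is a small multiple of $\sqrt{T}$. Subsection \ref{sub:small} controls the order of the cards within a block, and Subsections \ref{sub:two cards} - \ref{sub:large} control the probability that all cards return to their blocks.

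\subsection{The lower bound}
\label{sub:lower}

We recall Bregman's inequality \cite{B}: the permanent of a matrix of zeros and ones with non-zero row sums $r_i$ is at most $\prod_i (r_i!)^{1/r_i}$. We will extend it to weighted matrices by linearity in the rows, as in \cite{So}.

\begin{prop}
\label{prop:lower}
Under the assumptions of Theorem \ref{thm:return}, we have $\rho(L,T)^{1/L} \geq (1-o(1)) \, e/\sqrt{2\pi T}$.
\end{prop}

\begin{proof}
By monotonicity, and since $\log T = o(L)$, we may assume that $L$ is even and $T = 2m+1$. The odd and even layers act on $\bbC^{S_L}$ by orthogonal projections $\Pi_1$ and $\Pi_2$. The operator $K = \Pi_1\Pi_2\Pi_1$ is positive semidefinite, and $K^m$ is the transition matrix of the brickwork. All its diagonal entries are equal, so:
$$
\Tr K^m = L! \, \rho(L,T)
$$
For $\theta \in [-\pi,\pi]^L$, consider the unit vector:
$$
e_\theta(\s) = \frac 1{\sqrt{L!}} \exp \left( i \sum_{x=1}^L \theta_{\s(x)} \left\lceil \frac x2 \right\rceil \right)
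$$
It is fixed by $\Pi_1$, and therefore:
$$
\langle e_\theta, K e_\theta \rangle = \| \Pi_2 e_\theta \|^2 = \frac 1{L!} \sum_{\s \in S_L} \ \prod_{k = 2,4,\dots,L-2} \cos^2 \left( \frac {\theta_{\s(k)} - \theta_{\s(k+1)}}2 \right)
$$
Fix $\eta>0$, and choose $0<\theta_0<1$ such that $\cos^2(\delta/2) \geq e^{-(1+\eta)\delta^2/4}$ for $|\delta| \leq 2\theta_0$. The average of $(\theta_a-\theta_b)^2$ over $a \neq b$ is at most $2|\theta|^2/(L-1)$, and the product above has $(L-2)/2$ factors. We apply Jensen's inequality to the spectral measure of $K$, and then to the average over $\s$. This gives:
\begin{equation}
\label{eqn:jensen}
\langle e_\theta, K^m e_\theta \rangle \geq \langle e_\theta, K e_\theta \rangle^m \geq e^{-(1+\eta) m |\theta|^2/4} \qquad \text{for } \theta \in [-\theta_0,\theta_0]^L
\end{equation}

Next, fix a positive integer $s$, and define a function on $\bbZ$ by:
$$
\kappa(d) = \max \left( 1 - \frac {|d|}s, 0 \right) = \frac 1s \sum_{j=0}^{s-1} \mathbf{1}_{|d| \leq j}
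$$
Its Fourier series $\widehat{\kappa}$ is the Fej\'er kernel, so $\widehat{\kappa} \geq 0$ and $\widehat{\kappa}(0) = s$. Consider the symmetric matrix:
$$
\Gamma(\s,\s') = \prod_{a=1}^L \kappa \left( \left\lceil \frac {\s^{-1}(a)}2 \right\rceil - \left\lceil \frac {\s'^{-1}(a)}2 \right\rceil \right) = L! \int_{[-\pi,\pi]^L} e_\theta(\s) \overline{e_\theta(\s')} \prod_{a=1}^L \widehat{\kappa}(\theta_a) \frac {d\theta_a}{2\pi}
$$
Its entries are non-negative, and each row sum is the permanent of the $L \times L$ matrix $\kappa(\lceil x/2 \rceil - \lceil y/2 \rceil)$. Each row of the latter is the average of $s$ rows of zeros and ones, the $j$-th of which has at most $4j+2$ ones. Since $(r!)^{1/r}$ increases with $r$, Bregman's inequality gives:
$$
\| \Gamma \| \leq b_s^L, \qquad \text{where} \qquad b_s = \frac 1s \sum_{j=0}^{s-1} \Big( (4j+2)! \Big)^{\frac 1{4j+2}}
$$
By Stirling's formula, $b_s/s \rightarrow 2/e$ as $s \rightarrow \infty$. We now use $\Tr (K^m \Gamma) \leq \|\Gamma\| \Tr K^m$, keep only the region $[-\theta_0,\theta_0]^L$ in the integral, and apply \eqref{eqn:jensen}:
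$$
\rho(L,T)^{1/L} \geq \frac 1{b_s} \int_{-\theta_0}^{\theta_0} \widehat{\kappa}(\theta) e^{-(1+\eta)m\theta^2/4} \frac {d\theta}{2\pi} = (1+o(1)) \frac {s}{b_s \sqrt{\pi(1+\eta)m}}
$$
The Proposition follows because $\eta$ may be taken arbitrarily small and $s$ arbitrarily large.
\end{proof}

\subsection{Small scales}
\label{sub:small}

A block of $\ell$ cards needs order $\ell^2\log \ell$ rounds in order to mix (\cite{W}). The next Proposition shows that a large multiple of $\ell^2$ suffices if one only asks for exponential precision.

\begin{prop}
\label{prop:small}
For every $\eta>0$ there is an integer $M$ with the following property. If $\ell = 2^J \geq 2$ and $T \geq M\ell^2$, then a brickwork with $\ell$ positions and $T$ layers produces any given arrangement with probability at most $2e^{\eta \ell}/\ell!$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:monotone} (1), it is enough to bound the probability $\rho$ of $\id$. We first pass to continuous time. Place gates on each bond at the times of independent Poisson processes of rate $1$ on $[0,S]$, where $S = T/40$. The law of the resulting arrangement is the element $e^{-S\Lambda/2}$ of the group algebra, where:
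$$
\Lambda = \sum_{k=1}^{\ell-1}(1-s_k)
$$
A \emph{chain} is a sequence of gates at increasing times, in which consecutive gates lie on equal or adjacent bonds. For $q = \lfloor T/2 \rfloor + 1 > 20S$, the expected number of chains of length $q$ is at most:
$$
\frac {\ell \, (3S)^q}{q!} \leq \ell \, 2^{-q} \leq \frac 12
$$
provided that $M \geq 4$. Suppose that there is no such chain. If the longest chain ending at a given gate has length $d$, move that gate to whichever of the layers $2d-1$, $2d$ contains its bond. This only reorders commuting gates, and it exhibits the Poisson network as a part of the brickwork. Lemma \ref{lem:monotone} (2) therefore gives:
\begin{equation}
\label{eqn:poisson}
\rho \leq 2 \, [\id] e^{-S\Lambda/2}
\end{equation}

For $0 \leq j \leq J$, cut $[\ell]$ into $2^j$ intervals of length $m_j = \ell/2^j$, and let $H_j$ be the subgroup which preserves each of them. Let $\Lambda_j$ be the sum of the elements $1-(x \, y)$ over all pairs $x<y$ which lie in a common interval. The transposition $(x \, y)$ is a product of fewer than $2m_j$ of the elements $s_x,\dots,s_{y-1}$, each of which is used at most twice. By the Cauchy--Schwarz inequality, we have:
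$$
1-(x \, y) \leq 4m_j \sum_{k=x}^{y-1}(1-s_k)
$$
as operators in the regular representation. Each bond lies between at most $m_j^2/4$ of the pairs, so $\Lambda_j \leq m_j^3 \Lambda$ (this is the argument of \cite{DSC}). Therefore:
$$
\frac {S\Lambda}2 \geq \sum_{j=0}^{J-1} \tau_j \Lambda_j, \qquad \text{where} \qquad \tau_j = \frac {S}{2^{j+2}m_j^3}
$$
The element $\Lambda_j$ is central in the group algebra of $H_j$, and these groups are nested, so the $\Lambda_j$ commute. Put $\mu_j = e^{-\tau_j\Lambda_j}$, which is a probability distribution on $H_j$. The coefficient of $\id$ is proportional to the trace, and the trace of the exponential is monotone, hence:
$$
[\id] e^{-S\Lambda/2} \leq [\id] \, \mu_0 \mu_1 \cdots \mu_{J-1}
$$
The product $\mu_{j+1}\cdots \mu_{J-1}$ is supported on $H_{j+1}$. It is a positive operator, so its largest coefficient is that of $\id$. By induction on $j$, we obtain:
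\begin{equation}
\label{eqn:levels}
[\id] \, \mu_0 \mu_1 \cdots \mu_{J-1} \leq \prod_{j=0}^{J-1} \mu_j(H_{j+1})
\end{equation}

The number $\mu_j(H_{j+1})$ is the $2^j$-th power of a return probability for the Bernoulli--Laplace chain \cite{DS}. Explicitly, write $m = m_j$ and $\tau = \tau_j$. The permutation representation of $S_m$ on subsets of size $m/2$ is the sum of the irreducible representations $(m-r,r)$ for $0 \leq r \leq m/2$. The $r$-th of these has dimension at most $\binom mr$, and $\sum_{x<y}(1-(x\,y))$ acts on it by the scalar $r(m+1-r) \geq rm/2$. So the return probability in question is at most:
$$
\binom m{m/2}^{-1} \sum_{r} \binom mr e^{-\tau rm/2} \leq \binom m{m/2}^{-1} \exp \left( m e^{-\tau m/2} \right)
$$
We have $\prod_j \binom {m_j}{m_j/2}^{2^j} = \ell!$ and $\tau_jm_j/2 = 2^jT/(320\ell^2)$. Thus \eqref{eqn:poisson} and \eqref{eqn:levels} imply:
$$
\rho \leq \frac 2{\ell!} \exp \left( \ell \sum_{j \geq 0} e^{-2^jM/320} \right)
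$$
and the sum is less than $\eta$ when $M$ is large.
\end{proof}

\subsection{Correlations of two cards}
\label{sub:two cards}

The next Lemma says that, up to a small error, a linear statistic of the displacements fluctuates no more than it would for independent walks. Its proof is a discrete time version of well-known estimates for the symmetric exclusion process (\cite[Chapter VIII]{Li}, \cite{FPSV}). In this Subsection, $C$ denotes an absolute constant which may change from line to line.

\begin{lem}
\label{lem:variance}
Consider the brickwork on $\bbZ$. Suppose that the numbers $v_a \in [-1,1]$ vanish outside an interval of $L$ integers. Then for every $R \geq 1$:
$$
\Var \left( \sum_a v_a \Big(Y_a(R) - Y_a(0)\Big) \right) \leq R \sum_a v_a^2 + C(L+R)\sqrt{R} \log (R+1)
$$
\end{lem}

\begin{proof}
Let $\omega_t(x) = v_a$, where $a$ is the card in position $x$ after $t$ layers. The sum in the statement is a martingale in $R$, to which a gate at the bond $k$ of the layer $t+1$ contributes $\pm(\omega_t(k)-\omega_t(k+1))$. Hence the variance is equal to:
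$$
R\sum_a v_a^2 - 2 \sum_{t=0}^{R-1} \ \sum_{k \text{ in layer } t+1} \bbE \Big[ \omega_t(k)\omega_t(k+1) \Big]
$$
For each $t$, at most $C(L+R)$ terms of the inner sum are non-zero. So it suffices to prove that:
\begin{equation}
\label{eqn:two point}
\bbE \Big[ \omega_t(k)\omega_t(k+1) \Big] \geq - \frac {C \log(t+2)}{\sqrt{t+1}}
\end{equation}

Let $m_t(x) = \bbE \, \omega_t(x)$. If we follow the card in position $x$ backwards in time, we see a simple random walk, so $m_t(x)$ is an average of $v$ with binomial weights. These weights are at most $C/\sqrt{t+1}$, and they change by at most $C/\sqrt{t+1}$ in the $\ell^1$ norm when $x$ is replaced by $x+1$. In particular:
\begin{equation}
\label{eqn:gradient}
|m_t(x) - m_t(x+1)| \leq \frac C{\sqrt{t+1}}
\end{equation}
For a function $\phi$ on pairs $x \neq y$, set $(S_t\phi)(x,y) = \bbE \, \phi(\pi x, \pi y)$, where $\pi$ is the random permutation performed by the layer $t$. The function:
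$$
\psi_t(x,y) = m_t(x)m_t(y) - \bbE \Big[ \omega_t(x)\omega_t(y) \Big]
$$
satisfies $\psi_0 = 0$ and $\psi_t = S_t \psi_{t-1} + D_t$, where:
$$
D_t(x,y) = \begin{cases} \frac 14 (m_{t-1}(x) - m_{t-1}(y))^2 & \text{if } \{x,y\} \text{ is a bond of the layer } t \\ 0 & \text{otherwise} \end{cases}
$$
Thus $\psi_t = \sum_{s=1}^t S_t \cdots S_{s+1} D_s \geq 0$. This inequality holds for all bounded initial data and all starting times.

For a bond $g$ of the layer $s$, we apply it to the initial data $\mathbf{1}_g$ at time $s$, and we write $m^g$ for the corresponding mean at time $t$. Since $\sum_g m^g = 1$, we get:
$$
\sum_g \Big( S_t \cdots S_{s+1} (\mathbf{1}_g \otimes \mathbf{1}_g) \Big)(x,y) \leq \sum_g m^g(x) m^g(y) \leq \max_g m^g(x) \leq \frac C{\sqrt{t-s+1}}
$$
By \eqref{eqn:gradient}, we have $D_s \leq \frac Cs \sum_g \mathbf{1}_g \otimes \mathbf{1}_g$, and therefore:
$$
\psi_t(x,y) \leq \sum_{s=1}^t \frac C{s\sqrt{t-s+1}} \leq \frac {C \log(t+2)}{\sqrt{t+1}}
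$$
Finally, $m_t(k)m_t(k+1) \geq -\frac 14 (m_t(k)-m_t(k+1))^2 \geq -C/(t+1)$, and \eqref{eqn:two point} follows.
\end{proof}

\subsection{Large scales}
\label{sub:large}

We will use the following bound from \cite[Chapter 9]{FMN}. Let $\xi_1,\dots,\xi_L$ be random variables bounded by $A$ in absolute value. Suppose that there is a graph on $[L]$, with all degrees less than $D$, such that any two disjoint subfamilies with no edge between them are independent. Then the $r$-th cumulant of $\Xi = \sum_a \xi_a$ is at most $2^{r-1}r^{r-2}LD^{r-1}A^r$ in absolute value. If $DA$ is smaller than an absolute constant, summing the cumulant series gives:
\begin{equation}
\label{eqn:cumulants}
\log \bbE \, e^{\Xi} = \bbE \, \Xi + \frac 12 \Var (\Xi) + O(LD^2A^3)
\end{equation}

\begin{prop}
\label{prop:large}
Let $f : \bbR \rightarrow (0,\infty)$ be a smooth function which is constant outside a compact set, and let $\gamma$ be the standard Gaussian density. If $T \rightarrow \infty$ and $L/\sqrt{T} \rightarrow \infty$, then in the brickwork with $L$ positions and $T$ layers:
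$$
\bbE \prod_{a=1}^L f \left( \frac {X_a(T) - c_a}{\sqrt{T}} \right) \leq e^{o(L)} \Big( \sup f * \gamma \Big)^L
$$
uniformly in $c_1,\dots,c_L \in \bbR$.
\end{prop}

\begin{proof}
For $s \in [0,1]$, let $g(y,s) = \log \int f(y+\sqrt{1-s} \, z)\gamma(z)dz$. All derivatives of $g$ are bounded, and:
\begin{equation}
\label{eqn:heat}
\partial_s g + \frac 12 \partial_y^2 g + \frac 12 (\partial_y g)^2 = 0
\end{equation}
Define:
$$
G_t = \sum_{a=1}^L g \left( \frac {Y_a(t)-c_a}{\sqrt{T}}, \frac tT \right)
$$
The product in the statement is $\exp(G_T + O(L/\sqrt{T}))$, while $e^{G_0} \leq (\sup f*\gamma)^L$. So we must show that $\bbE \, e^{G_T-G_0} \leq e^{o(L)}$.

Fix an integer $R \geq 2$. Below, $C_f$ depends only on $f$, while the constants in $O_R$ depend on $f$ and $R$. Condition on the arrangement at a time $t \leq T-R$, and write $\Delta_a = Y_a(t+R)-Y_a(t)$. By Taylor's formula, $G_{t+R}-G_t = \sum_a \xi_a$, where:
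$$
\xi_a = \frac {v_a \Delta_a}{\sqrt{T}} + \frac {w_a\Delta_a^2/2 + R u_a}{T} + O_R(T^{-3/2})
$$
Here $u_a, v_a, w_a$ are the values of $\partial_s g$, $\partial_y g$, $\partial_y^2 g$ for the card $a$ at time $t$, so they are bounded and non-random. Each $\xi_a$ is $O_R(T^{-1/2})$, and it depends only on the coins within distance $R+1$ of $X_a(t)$. Therefore \eqref{eqn:cumulants} applies, with an error term $O_R(LT^{-3/2})$.

All but $O_R(1)$ of the cards are too far from the ends of the row to reach them in $R$ steps. These cards move as in the brickwork on $\bbZ$, and they satisfy $\bbE \, \Delta_a = 0$ and $\bbE \, \Delta_a^2 = R$. Hence:
$$
\bbE \sum_a \xi_a = \frac RT \sum_a \left( u_a + \frac {w_a}2 \right) + O_R \left( LT^{-3/2} + T^{-1/2} \right)
$$
Since each $\xi_a$ is correlated with only $O_R(1)$ others, Lemma \ref{lem:variance} gives:
$$
\Var \left( \sum_a \xi_a \right) \leq \frac RT \sum_a v_a^2 + \frac {C_f L \sqrt{R}\log R}T + O_R \left( LT^{-3/2} + T^{-1} \right)
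$$
When we insert these estimates in \eqref{eqn:cumulants}, the main terms cancel by \eqref{eqn:heat}. What remains does not depend on the arrangement at time $t$, so we may iterate over $\lfloor T/R \rfloor$ consecutive intervals of time. The layers which are left over change $G$ by $O_R(L/\sqrt{T})$. We conclude that:
$$
\log \bbE \, e^{G_T-G_0} \leq C_f L \, \frac {\log R}{\sqrt{R}} + O_R \left( \frac L{\sqrt{T}} + \sqrt{T} \right)
$$
The last term is $o(L)$, and $R$ is arbitrary.
\end{proof}

\subsection{The upper bound}

We can now combine the two scales.

\begin{proof}[Proof of Theorem \ref{thm:return}]
In view of Proposition \ref{prop:lower}, only the upper bound remains. Fix $0<\eta<1/2$, let $M \geq 4$ be given by Proposition \ref{prop:small}, and choose $\ve>0$ such that $4M\ve^2 \leq \eta$. Let $\ell$ be the power of $2$ which satisfies $\ve \sqrt{T} \leq \ell < 2\ve\sqrt{T}$. By monotonicity, and since $\ell \log T = o(L)$, we may assume that $\ell$ divides $L$. Cut the row into blocks of length $\ell$, and let $H$ be the set of arrangements which preserve every block.

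Put $T_1 = T - M\ell^2 \geq (1-\eta)T$, and delete all gates between different blocks in the last $M\ell^2$ layers. The final arrangement can then be $\id$ only if the arrangement $\s_{T_1}$ at time $T_1$ lies in $H$, and if each block subsequently performs one prescribed permutation. By Lemma \ref{lem:monotone} (2) and Proposition \ref{prop:small}:
\begin{equation}
\label{eqn:two scales}
\rho(L,T) \leq \bbP(\s_{T_1} \in H) \left( \frac {2e^{\eta\ell}}{\ell!} \right)^{L/\ell}
\end{equation}
It suffices to argue along subsequences on which $\ell/\sqrt{T_1}$ has a limit $\lambda$, and we have $0<\lambda<1$. Put $\delta = \eta\lambda/\sqrt{2\pi}$. Choose a smooth function $f$ with $\delta \leq f \leq 1$, such that $f(y) = 1$ for $|y| \leq (1+\eta)\lambda/2$ and $f(y) = \delta$ for $|y| \geq (1+2\eta)\lambda/2$. Then:
$$
\sup f*\gamma \leq \frac {(1+3\eta)\lambda}{\sqrt{2\pi}}
$$
Apply Proposition \ref{prop:large} at time $T_1$, with $c_a$ the center of the block which contains $a$. For large $T$, the product in that Proposition is equal to $1$ on the event $\s_{T_1} \in H$, and so:
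$$
\bbP(\s_{T_1} \in H)^{1/L} \leq (1+o(1)) \frac {(1+3\eta)\ell}{\sqrt{2\pi T_1}}
$$
Since $\ell! \geq (\ell/e)^\ell$, formula \eqref{eqn:two scales} yields:
$$
\rho(L,T)^{1/L} \leq (1+o(1)) \frac {(1+3\eta)e^{\eta}}{\sqrt{1-\eta}} \cdot \frac e{\sqrt{2\pi T}}
$$
As $\eta$ is arbitrary, this completes the proof.
\end{proof}

\section{The degree of the commuting variety}
\label{sec:degree}

Near the position $k$, the diamond looks like a brickwork with $2k$ layers. In this Section we make this precise, and deduce from Theorem \ref{thm:return} that:
\begin{equation}
\label{eqn:goal}
\log p_n = \sum_{k=1}^n \log \frac e{\sqrt{4\pi k}} + o(n)
\end{equation}
By Stirling's formula, the sum is $\frac n2 \log (e^3/4\pi n) + O(\log n)$. Hence \eqref{eqn:goal} and Proposition \ref{prop:tilings} together prove Theorem \ref{thm:main}. Throughout this Section, we write:
$$
m = \lfloor n^{3/4} \rfloor, \qquad w = \lfloor n^{2/3} \rfloor, \qquad I_j = \{jm+1,\dots,(j+1)m\}
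$$
All the brickworks below have $(1+o(1))m$ positions and between $m$ and $4n$ layers. So Theorem \ref{thm:return} applies to them, with an error term which is uniform in $j$.

\subsection{The upper bound}

For $1 \leq j < \lfloor n/m \rfloor$, the gates of the diamond which lie inside $I_j$ and act at times $-jm < \tau \leq jm$ form a brickwork with $m$ positions and $2jm$ layers. Delete all the other gates. The event in \eqref{eqn:pn} is decreasing, so Lemma \ref{lem:monotone} (2) and Theorem \ref{thm:return} give:
$$
\log p_n \leq \sum_{j=1}^{\lfloor n/m \rfloor - 1} m \log \frac e{\sqrt{4\pi jm}} + o(n)
$$
The sum on the right differs from the one in \eqref{eqn:goal} by $O(m \log n) = o(n)$.

\subsection{The lower bound}

For $0 \leq j < \lceil n/m \rceil$, let $E_j$ be the intersection of the events $N_k$ over $k \in I_j$. By Lemma \ref{lem:monotone} (3), we have:
\begin{equation}
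\label{eqn:harris}
p_n \geq \prod_j \bbP(E_j)
\end{equation}
Fix $j$, and consider the interval of positions $J = [a,b]$, where:
$$
a = \max(1,jm-3w), \qquad b = (j+1)m+3w+1
$$
For large $n$ it is contained in $[2n]$. Add gates to the diamond, so that every bond $k$ inside $J$ has a gate at every time $\tau \equiv k+1 \bmod 2$ with $|\tau| \leq b-1$. Call the new network $\mathcal{D}$. By Lemma \ref{lem:monotone} (2), the event $E_j$ is at least as likely in the diamond as in $\mathcal{D}$.

The gates of $\mathcal{D}$ which lie inside $J$ form a brickwork $\mathcal{B}$, with $L_j = m+O(w)$ positions and $T_j = 2b-1$ layers. We run $\mathcal{B}$ and $\mathcal{D}$ with the same coins, where each coin decides whether a swap takes place. Let $A$ be the event that $\mathcal{B}$ ends in the arrangement $\id$, and that no card of $\mathcal{B}$ is ever at distance more than $w$ from its initial position. The second condition has probability at least $1/2$ for large $n$, by \eqref{eqn:displacement}. Hence Lemma \ref{lem:monotone} (3) and Theorem \ref{thm:return} give:
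\begin{equation}
\label{eqn:event A}
\log \bbP(A) \geq L_j \log \frac e{\sqrt{2\pi T_j}} - o(m) = m \log \frac e{\sqrt{4\pi (j+1)m}} - o(m)
\end{equation}
where we used $w \log n = o(m)$.

We claim that $A$ implies $E_j$ in the network $\mathcal{D}$. For as long as a card of $\mathcal{D}$ stays in $J$, it follows the trajectory of a card of $\mathcal{B}$. On the event $A$, any two positions visited during such a stay are therefore at distance at most $2w$. Suppose that $N_k$ fails for some $k \in I_j$. Then some card of $\mathcal{D}$ starts in $[k]$ and ends outside $[k]$, and so it visits the position $k$. Any end of $J$ through which a card can enter or leave is at distance more than $3w$ from $k$, so this card stays in $J$ at all times. It then follows a single card of $\mathcal{B}$ from beginning to end, and returns to its initial position. This contradiction proves the claim.

Combining \eqref{eqn:harris} with \eqref{eqn:event A}, we obtain:
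$$
\log p_n \geq \sum_{j=0}^{\lceil n/m \rceil - 1} m \log \frac e{\sqrt{4\pi (j+1)m}} - o(n)
$$
Once again, the sum differs from the one in \eqref{eqn:goal} by $O(m\log n)$. This proves \eqref{eqn:goal}, and with it Theorem \ref{thm:main}. \qed

\end{document}
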